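\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\per}{\mathrm{per}}
\newcommand{\imm}{\mathrm{imm}}
\newcommand{\Imm}{\mathrm{Imm}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\VP}{\mathsf{VP}}
\newcommand{\VNP}{\mathsf{VNP}}
\newcommand{\FPT}{\mathsf{FPT}}
\newcommand{\VFPT}{\mathsf{VFPT}}
\newcommand{\VW}{\mathsf{VW[1]}}
\newcommand{\sharpP}{\mathsf{\#P}}
\newcommand{\sharpW}{\mathsf{\#W[1]}}
\newcommand{\sharpETH}{\mathsf{\#ETH}}

\title{The immanant dichotomy from a single gadget}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a partition $\lambda$, let $b(\lambda)$ be the number of boxes outside the first column of its Young diagram. Curticapean's dichotomy states that this number governs the complexity of the immanant $\imm_\lambda$. Families with bounded $b$ are tractable. Under mild density and computability conditions, families with unbounded $b$ are intractable unless parameterized classes collapse, and polynomial growth of $b$ gives $\sharpP$-hardness, $\VNP$-completeness and exponential lower bounds under $\sharpETH$.

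We give a short proof of the entire dichotomy. One graph construction serves all partitions and all growth rates, and the Frobenius formula is the only tool from character theory. The key observation is that, in every large partition, a constant fraction of the hook lengths is divisible by $2$, or a constant fraction is divisible by $3$.
\end{abstract}

\section{Introduction}

The determinant and the permanent sum the same $n!$ products of matrix entries, with and without signs. The first is computable in polynomial time, whereas Valiant proved the second to be $\sharpP$-hard~\cite{ValPer} and $\VNP$-complete~\cite{ValAlg}.

\paragraph{The family of immanants.}
Every partition $\lambda$ of $n$ indexes an irreducible character $\chi_\lambda$ of $S_n$, and hence an \emph{immanant}~\cite{LR}
\[
\imm_\lambda(A)=\sum_{\pi\in S_n}\chi_\lambda(\pi)\prod_{i=1}^n A_{i,\pi(i)}.
\]
The partition $(1,\ldots,1)$ gives the determinant and $(n)$ gives the permanent. If $\lambda$ has $\ell$ parts, we measure its distance from the determinant by $b(\lambda)=n-\ell$. For a family $\Lambda$ of partitions, put $b(\Lambda)=\sup_{\lambda\in\Lambda}b(\lambda)$. The problem $\Imm(\Lambda)$ asks for $\imm_\lambda(A)$, given $\lambda\in\Lambda$ and $A$.

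\paragraph{The complexity of immanants.}
Hartmann~\cite{Har} showed that $\Imm(\Lambda)$ is tractable when $b(\Lambda)$ is finite. Hardness was first obtained for particular shapes:
\begin{itemize}
\item hooks and rectangles of polynomial width, by B\"urgisser~\cite{Bur};
\item shapes in which two consecutive rows differ polynomially, by Brylinski and Brylinski~\cite{BB};
\item shapes of constant width, by Mertens and Moore~\cite{MM} and de Rugy-Altherre~\cite{dRA}.
\end{itemize}
The general classification is due to Curticapean~\cite{Cur}, and his proof is the closest predecessor of ours. It shows that a partition with large $b(\lambda)$ contains a large staircase or many tetrominos of certain types, and it develops separate reductions for these two outcomes. Later, Mikl\'os and Riener~\cite{MR} proved hardness on restricted matrices for some shapes, and Dong, Wu and Gao~\cite{DWG} proved completeness under projections for rectangles with two rows or two columns.

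\subsection{Our results}

We reprove both main theorems of~\cite{Cur}. Following that paper, $\Lambda$ \emph{supports growth} $g$ if it contains partitions $\lambda^{(1)},\lambda^{(2)},\ldots$ such that $\lambda^{(j)}$ has size $\Theta(j)$ and $b(\lambda^{(j)})\ge g(j)$. It does so \emph{computationally} if $\lambda^{(j)}$ can be found in time polynomial in $j$.\footnote{Growth functions are taken to be computable and non-decreasing, as in the proof in~\cite{Cur}, which inverts them. We need this only to make the parameter dependence in the proof of Theorem~\ref{thm:param} computable.}

\begin{thm}\label{thm:poly}
Let $\Lambda$ be a family of partitions.
\begin{itemize}
\item If $b(\Lambda)$ is finite, then $\Imm(\Lambda)$ lies in $\FP$ and in $\VP$.
\item If $\Lambda$ supports growth $\Omega(n^\alpha)$ with $\alpha>0$, then $\Imm(\Lambda)$ is $\VNP$-complete. If it does so computationally, then $\Imm(\Lambda)$ is $\sharpP$-hard, and $\sharpETH$ excludes running time $\exp(o(n^\alpha))$ on $n\times n$ matrices.
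\end{itemize}
\end{thm}

\begin{thm}\label{thm:param}
Let $\Lambda$ support growth $g\in\omega(1)$. Then $\Imm(\Lambda)\in\VP$ implies $\VFPT=\VW$. If the growth is supported computationally, then $\Imm(\Lambda)\in\FP$ implies $\FPT=\sharpW$.
\end{thm}

As in~\cite{Cur}, the upper bounds and the hardness of the source problems are taken from earlier literature. The work lies in the reduction, which we prove in full. It also yields $\VNP$-completeness under projections (Remark~\ref{rem:proj}).

\subsection{Proof outline}

We reduce from the partial permanent $\per_k$, which sums over the permutations that move exactly $k$ points. Below, the symbol $p_d$ records a cycle of length $d$.

\subsubsection*{Choosing a cycle length (Section~\ref{sec:hooks})}
We encode $\lambda$ by beads on an abacus with $r$ runners. The number $w$ of steps that the beads can slide equals the number of hook lengths divisible by $r$. The number of hooks of length $d$ is subadditive in $d$, and every $d\ge2$ is a sum of twos and threes. It follows that, for $r=2$ or $r=3$, the number $w$ exceeds the number of beads on any one runner by $\Omega(b(\lambda))$.

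\subsubsection*{Exploiting the cycle length (Section~\ref{sec:reduction})}
An edge gadget turns a matrix $X$ into a graph whose relevant cycle covers add up to
\[
\per_k(X)\cdot(p_r^2+p_{2r})^k\,p_r^{w-2k}\,p_1^{n-rw}.
\]
On the abacus, $p_r$ acts as a move and $p_r^2+p_{2r}$ as a double move, both without signs. So $\chi_\lambda$ maps the factor after $\per_k(X)$ to a nonzero number as soon as $k$ double moves are possible. Our choice of $r$ guarantees this for $k$ up to a constant fraction of $b(\lambda)$.

\subsubsection*{Wrap-up (Section~\ref{sec:wrap})}
Both theorems follow by picking a sufficiently large $\lambda\in\Lambda$.

\subsection{Proof highlights}

\begin{itemize}
\item Several ideas come from~\cite{Cur}: a cancelling edge gadget, which goes back to \cite{ValPer,BC11}; the expression $p_2^2+p_4$; and padding with as many $2$-cycles as possible so that signs agree. The abacus calculus is classical. Our contributions are an asymmetric gadget that works for every $r$, and the estimate showing that $r\in\{2,3\}$ always suffices.

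\item Staircases no longer need their own argument. One construction replaces the four in~\cite{Cur}. We also dispense with skew shape tableaux, the classification of tetrominos, the structure of tetromino-free shapes, and onion partitions.

\item Avoiding the staircase reduction also closes a gap in the February 2021 version of~\cite{Cur}. For an $n$-vertex input graph, Section~5 there builds a matrix with $n/2$ equal rows. By Young's rule, $\imm_\lambda$ vanishes on matrices with more than $\lambda_1$ equal rows. That construction therefore cannot use staircases of width $\Theta(\sqrt n)$, as the $\sharpETH$ bound requires.\footnote{The step that fails is the uniqueness of the cycle format in Section~5.2 of that version. For example, $\chi_{(4,3,2,1)}$ is nonzero on $(5,5)$ as well as on $(7,3)$, with values $-2$ and $1$.} Our proof gives the bound as stated.
\end{itemize}

\section{Preliminaries}

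\subsection{Basic notions}

Graphs are directed and edge-weighted, and may have self-loops. A \textbf{cycle cover} is a set of vertex-disjoint cycles that contains every vertex. Its weight is the product of its edge weights. We write $\imm_\lambda(G)$ for the immanant of the weighted adjacency matrix of $G$, and $[s^kt^k]\,P$ for the coefficient of $s^kt^k$ in a polynomial $P$.

For a $q\times q$ matrix $X=(x_{i,j})$, the \textbf{partial permanent} is
\[
\per_k(X)=\sum_{\substack{\pi\in S_q\\ \pi\text{ moves exactly }k\text{ points}}}\ \prod_{i=1}^q x_{i,\pi(i)}.
\]

\subsection{Complexity-theoretic notions}

We use the conventions of~\cite{Cur}. Counting problems have rational inputs and are compared by Turing reductions. Polynomial families are over $\mathbb C$ and are compared by c-reductions, that is, by polynomial-size circuits with oracle gates. We rely on the following known results.

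\begin{thm}\label{thm:known}
\leavevmode
\begin{enumerate}
\item Immanants with bounded $b(\lambda)$ have polynomial-time algorithms and polynomial-size circuits~\cite{Har}. Every sequence of immanants of polynomially bounded size lies in $\VNP$~\cite{Bur}.
\item The permanent is $\VNP$-complete~\cite{ValAlg}. On matrices over $\{-1,0,1\}$ it is $\sharpP$-hard~\cite{ValPer}, and $\sharpETH$ excludes time $\exp(o(m))$, where $m$ is the number of nonzero entries~\cite{Dell}.
\item If $\per_k$ can be evaluated on $q\times q$ matrices over $\{0,1\}$ in time $f(k)\,q^{O(1)}$ for a computable $f$, then $\FPT=\sharpW$~\cite{BC12}. If $\per_k$ has circuits of size $f(k)\,q^{O(1)}$, then $\VFPT=\VW$~\cite{BE}.
\end{enumerate}
\end{thm}

The result of~\cite{BC12} is phrased as counting the vertex-disjoint unions of cycles with $k$ edges in total. Self-loops can be avoided by subdividing all edges and doubling $k$. In a loopless graph with adjacency matrix $A$, the count is $\per_k(A+I)$.

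\section{Characters of the symmetric group}\label{sec:char}

Fix a partition $\lambda=(\lambda_1\ge\cdots\ge\lambda_\ell\ge1)$ of $n$. Put $\delta=(\ell-1,\ldots,1,0)$ and $\beta=\lambda+\delta$.

\subsection{The Frobenius formula}

Let $p_d=z_1^d+\cdots+z_\ell^d$. For $\gamma\in\mathbb Z^\ell$ and a symmetric polynomial $f$ in $z_1,\ldots,z_\ell$, define
\[
\langle\gamma,f\rangle=[z_1^{\gamma_1}\cdots z_\ell^{\gamma_\ell}]\ f\cdot\prod_{i<j}(z_i-z_j).
\]
This number changes sign when two entries of $\gamma$ are exchanged. It vanishes if $\gamma$ has a negative or repeated entry.

\begin{thm}[Frobenius; see {\cite[\S4.1]{FH}}]\label{thm:frob}
Let $\mu$ be a partition with at most $\ell$ parts, padded with zeros. If $\pi\in S_{|\mu|}$ has cycle lengths $d_1,d_2,\ldots$, then $\chi_\mu(\pi)=\langle\mu+\delta,\ p_{d_1}p_{d_2}\cdots\rangle$.
\end{thm}

For an $n$-vertex graph $G$, it follows that
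\begin{equation}\label{eq:Z}
\imm_\lambda(G)=\langle\beta,Z(G)\rangle,\qquad\text{where}\quad
Z(G)=\sum_{\text{cycle covers }C}\mathrm{weight}(C)\prod_{\text{cycles }K\in C}p_{|K|}.
\end{equation}

\subsection{Moves on the abacus}

Fix $r\ge2$. We use the abacus of James~\cite[\S2.7]{JK}, with labelled beads as in~\cite{Loe}.

\begin{defn}
A \textbf{configuration} is a vector $\gamma$ of $\ell$ distinct non-negative integers in which entries that are congruent modulo $r$ appear in decreasing order. Its entries are \textbf{beads}, and all other non-negative integers are \textbf{holes}. The residue classes modulo $r$ are \textbf{runners}.

A \textbf{hook} is a pair $(x,y)$ of a hole $x$ and a bead $y>x$. Its length is $y-x$. The \textbf{$r$-weight} of $\gamma$ is the number of hooks whose length is divisible by $r$.

A bead $y$ is \textbf{movable} if $y-r$ is a hole, and a \textbf{move} replaces such an entry $y$ by $y-r$. A \textbf{double move} either moves one bead twice, or moves two different beads that are both movable at the outset.
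\end{defn}

The vector $\beta$ is a configuration. We write $w_r$ for its $r$-weight and $N_r$ for its largest number of beads on one runner. Moves keep each bead on its runner and preserve the order of the beads there, so they turn configurations into configurations.

\begin{fact}\label{fact:core}
Every maximal sequence of moves from $\beta$ has length $w_r$ and ends in the same vector $\beta^*$. Moreover, $rw_r\le n$ and $\langle\beta^*,p_1^{n-rw_r}\rangle\ne0$.
\end{fact}

\begin{proof}
A move exchanges a bead with the hole directly below it on its runner, so it lowers the $r$-weight by exactly one. The process stops precisely when the beads fill the lowest positions of every runner, that is, at $r$-weight zero. Since the order on each runner is preserved, this determines $\beta^*$.

Sorting $\beta^*$ gives $\mu+\delta$ for a possibly empty partition $\mu$ of $n-rw_r$. By Theorem~\ref{thm:frob}, the number in question is $\pm\chi_\mu(\mathrm{id})$, which is nonzero.
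\end{proof}

The next identities are special cases of the Murnaghan--Nakayama rule and its plethystic version~\cite{DLT}. We prove them directly.

\begin{lem}\label{lem:moves}
For every configuration $\gamma$ and symmetric polynomial $f$,
\[
\langle\gamma,p_rf\rangle=\sum_{\text{moves }\gamma\to\gamma'}\langle\gamma',f\rangle
\qquad\text{and}\qquad
\langle\gamma,(p_r^2+p_{2r})f\rangle=2\sum_{\text{double moves }\gamma\to\gamma'}\langle\gamma',f\rangle,
\]
where each resulting vector $\gamma'$ is counted once.
\end{lem}

\begin{proof}
Let $e_i$ be the $i$-th unit vector. We have $\langle\gamma,p_rf\rangle=\sum_i\langle\gamma-re_i,f\rangle$, and the $i$-th term vanishes unless $\gamma_i$ is movable. This is the first identity.

Since $p_r^2+p_{2r}=2\sum_{i\le j}z_i^rz_j^r$, the left side of the second identity is $2\sum_{i\le j}T_{i,j}$, where $T_{i,j}=\langle\gamma-re_i-re_j,f\rangle$. Whenever $\gamma_i-r=\gamma_j$, we have $i<j$, and the vectors in $T_{i,i}$ and $T_{i,j}$ differ by exchanging coordinates $i$ and $j$. These two terms cancel. Such pairs are disjoint, and we remove them all.
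\begin{itemize}
\item In a remaining term $T_{i,i}$, the position $\gamma_i-r$ is not a bead. So the term vanishes unless $\gamma_i-r$ and $\gamma_i-2r$ are both holes.
\item In a remaining term $T_{i,j}$ with $i<j$, we have $\gamma_i-r\ne\gamma_j$. The ordering condition gives $\gamma_j-r\ne\gamma_i$. So the term vanishes unless $\gamma_i-r$ and $\gamma_j-r$ are both holes.
\end{itemize}
This leaves exactly the double moves.
\end{proof}

\section{Two runners versus three runners}\label{sec:hooks}

All hooks in this section are hooks of $\beta$, and we abbreviate $b=b(\lambda)$. The bead $\beta_i$ has $\lambda_i$ holes below it, so there are $n$ hooks. Position $0$ is a hole and lies in $\ell$ of them. Hence exactly $b$ hooks $(x,y)$ have $x>0$. Let $h_d$ be the number of these with length $d$, and let $h_0=0$.

The following is a counting version of the familiar fact that a partition with no hooks of length $d$ or $e$ has none of length $d+e$.

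\begin{fact}\label{fact:sub}
We have $h_{d+e}\le h_d+h_e$ for all $d,e\ge0$.
\end{fact}

\begin{proof}
Assume $d,e>0$, and let $(x,x+d+e)$ be a hook with $x>0$. If $x+d$ is a bead, then $(x,x+d)$ is counted by $h_d$. Otherwise $(x+d,x+d+e)$ is counted by $h_e$. Each of the two assignments is injective.
\end{proof}

\begin{lem}\label{lem:choose}
If $b\ge1250$, then some $r\in\{2,3\}$ satisfies $w_r\ge N_r+b/20\ge n/20$.
\end{lem}

\begin{proof}
We first bound $h_1$. Let $x_1<x_2<\cdots$ be the holes of the hooks counted by $h_1$. Then $(x_i,x_j+1)$ is a hook for all $i\le j$. Thus $h_1\le\sqrt{2b}\le b/25$.

Every $d\ge2$ can be written as $2i+3j$ with $i,j\ge0$ and $|i-j|\le2$. Indeed, for $d=2,\ldots,6$ take $(i,j)=(1,0),(0,1),(2,0),(1,1),(0,2)$, and add $(1,1)$ to increase $d$ by $5$. Fact~\ref{fact:sub} now gives
\[
b-h_1=\sum_{d\ge2}h_d\ \le\sum_{\substack{i,j\ge0\\|i-j|\le2}}(h_{2i}+h_{3j})\ \le\ 5\sum_i h_{2i}+5\sum_j h_{3j}.
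\]
Choose $r\in\{2,3\}$ with $\sum_i h_{ri}\ge(b-h_1)/10$.

The $r$-weight also counts one hook $(0,y)$ for each bead $y$ on runner $0$. The beads form at most $h_1+1$ maximal intervals of consecutive integers, because each interval starts directly above a hole. Within an interval, the numbers of beads on any two runners differ by at most one. So runner $0$ carries at least $N_r-h_1-1$ beads, and
\[
w_r\ \ge\ \frac{b-h_1}{10}+N_r-h_1-1\ \ge\ N_r+\frac{7b}{125}-1\ \ge\ N_r+\frac b{20}.
\]
The second inequality of the lemma follows from $N_r\ge\ell/3$ and $n=\ell+b$.
\end{proof}

\section{Exploiting double moves}\label{sec:reduction}

Keep $\lambda$ and $r$ fixed. For $0\le 2k\le w_r$, define
\[
F_k=(p_r^2+p_{2r})^k\;p_r^{\,w_r-2k}\;p_1^{\,n-rw_r}.
\]
We first realize $\per_k(X)\cdot F_k$ by a graph, and then show that $\langle\beta,F_k\rangle$ is nonzero.

\subsection{Main construction}

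\begin{lem}\label{lem:graph}
Let $X$ be a $q\times q$ matrix with $m$ nonzero off-diagonal entries, and assume $w_r\ge\max\{q+m,2k\}$. In polynomial time, one can construct an $n$-vertex graph $G$, whose weights involve two indeterminates $s$ and $t$, such that
\[
[s^kt^k]\,Z(G)=\per_k(X)\cdot F_k.
\]
\end{lem}

\begin{proof}
We build $G$ from nodes of two kinds. A \emph{short} node is a single vertex. A \emph{long} node is a directed path on $r-1$ vertices with edges of weight $1$, entered only at its first vertex and left only at its last. Every cycle cover traverses such a path in one piece.
\begin{enumerate}
\item For each $i\in\{1,\ldots,q\}$, add a long node $u_i$ and a short node $v_i$. Add an edge $u_i\to v_i$ of weight $x_{i,i}$ and an edge $v_i\to u_i$ of weight $1$.
\item For each $x_{i,j}\ne0$ with $i\ne j$, add a \emph{gadget} consisting of a fresh short node $a$ and a fresh long node $a'$. Attach it to $u=u_i$ and $v=v_j$ with the following edge weights, where a dot means that there is no edge:
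\[
\begin{array}{c|cccc}
\text{from}\,\backslash\,\text{to}&u&v&a&a'\\\hline
u&\cdot&\cdot&s\,x_{i,j}&\cdot\\
v&\cdot&\cdot&-t&t\\
a&1&1&\cdot&1\\
a'&1&1&1&\cdot
\end{array}
\]
\item So far there are $r(q+m)$ vertices. Add $w_r-q-m$ isolated $r$-cycles and $n-rw_r$ isolated self-loops, with all weights $1$.
\end{enumerate}
Consider the cycle covers that contribute to $s^kt^k$. In each of them, exactly $k$ gadgets are entered from their node $u$, and exactly $k$ are entered from their node $v$.

Suppose a gadget is entered from $v$ but not from $u$. Then the cover passes through it as
\[
v\to a\to a'\to y\qquad\text{or}\qquad v\to a'\to a\to y,\qquad\text{with }y\in\{u,v\}.
\]
For fixed $y$, these two routes have the same vertices and opposite weights. Exchanging them in the first such gadget, in a fixed order of the gadgets, is an involution that preserves cycle lengths and negates the weight. So all covers with such a gadget cancel.

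In a remaining cover, the $k$ gadgets entered from $v$ are also entered from $u$. Call them \emph{active}. They account for all $k$ entries from $u$, so no other gadget is entered at all. The cover therefore consists of the padding and the following cycles.
\begin{itemize}
\item Each inactive gadget forms the $r$-cycle $(a\,a')$, of weight $1$.
\item Each active gadget uses $u\to a$ and hence $v\to a'$. It closes up either as two $r$-cycles $(u\,a)(v\,a')$ or as one $2r$-cycle $(u\,a\,v\,a')$. The two options together contribute $st\,x_{i,j}(p_r^2+p_{2r})$.
\item A node $u_i$ or $v_i$ that is not used by an active gadget lies on the $r$-cycle $(u_i\,v_i)$, of weight $x_{i,i}$.
\end{itemize}
Thus the active positions $(i,j)$ use each row and each column of $X$ at most once, and they use row $i$ if and only if they use column $i$. In other words, they are the off-diagonal positions of a permutation $\pi$ that moves exactly $k$ points. Conversely, every such $\pi$ whose off-diagonal entries are nonzero arises in this way. Its covers contribute
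\[
s^kt^k\prod_{i=1}^q x_{i,\pi(i)}\cdot(p_r^2+p_{2r})^k\;p_r^{(m-k)+(q-k)+(w_r-q-m)}\;p_1^{n-rw_r}
\ =\ s^kt^k\prod_{i=1}^q x_{i,\pi(i)}\cdot F_k.
\]
Summing over $\pi$ proves the lemma.
\end{proof}

\subsection{Analyzing the character values}

\begin{lem}\label{lem:nonzero}
If $2k\le w_r-N_r$, then $\langle\beta,F_k\rangle\ne0$.
\end{lem}

\begin{proof}
Let $M$ be the number of ways to perform $k$ double moves followed by $w_r-2k$ moves, starting from $\beta$. Lemma~\ref{lem:moves} and Fact~\ref{fact:core} give
\[
\langle\beta,F_k\rangle=2^k\cdot M\cdot\langle\beta^*,p_1^{n-rw_r}\rangle,
\]
and the last factor is nonzero. To show $M>0$, it suffices to find $k$ successive double moves, since Fact~\ref{fact:core} supplies the remaining moves.

After any sequence of fewer than $k$ double moves, the $r$-weight still exceeds $N_r$. A single hole contributes at most $N_r$ to the $r$-weight. So there are two holes that each have a bead above them on their runner. For each of the two, take the lowest such bead, which is movable. If these beads differ, we move both. If they coincide, this bead has at least two holes directly below it on its runner, and we move it twice.
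\end{proof}

\subsection{The reduction}

\begin{lem}\label{lem:main}
Let $X$ be a $q\times q$ matrix with $m$ nonzero off-diagonal entries, and let $\lambda$ be a partition of $n$ with
\[
b(\lambda)\ge40k+1250\qquad\text{and}\qquad n\ge20(q+m).
\]
Given $X$, $k$ and $\lambda$, one can compute $\per_k(X)$ in polynomial time with an oracle for $\imm_\lambda$. It is also computed by a circuit of size $n^{O(1)}$ with oracle gates for $\imm_\lambda$.
\end{lem}

\begin{proof}
The cases $k\le1$ are trivial, so let $k\ge2$. By counting hooks, find $r$ as in Lemma~\ref{lem:choose}. Then $w_r\ge q+m$ and $w_r-N_r\ge2k$. By~\eqref{eq:Z} and Lemmas~\ref{lem:graph} and~\ref{lem:nonzero},
\begin{equation}\label{eq:main}
[s^kt^k]\,\imm_\lambda(G)=c\cdot\per_k(X),\qquad\text{where }c=\langle\beta,F_k\rangle\ne0.
\end{equation}
The polynomial $\imm_\lambda(G)$ has degree at most $q$ in each of $s$ and $t$. So the left side can be interpolated from its values at $s,t\in\{0,\ldots,q\}$.

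The number $c$ does not depend on $X$, so a circuit can use $1/c$ as a constant. An algorithm obtains $c$ by applying~\eqref{eq:main} to the $k\times k$ permutation matrix of a $k$-cycle. This matrix has $\per_k=1$, and Lemma~\ref{lem:graph} applies to it because $2k\le w_r$.
\end{proof}

\section{Completing the proofs}\label{sec:wrap}

Let $\lambda^{(1)},\lambda^{(2)},\ldots$ be partitions that witness the growth of $\Lambda$.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Tractability and membership in $\VNP$ are given by Theorem~\ref{thm:known}(1). For hardness, let $Y$ be a $d\times d$ matrix with $m$ nonzero entries. We may assume $m\ge d$, as otherwise $\per(Y)=0$. The matrix
\[
X=\begin{pmatrix}0&Y\\ I&0\end{pmatrix}
\]
has zero diagonal and $m+d$ nonzero entries, and $\per_{2d}(X)=\per(Y)$.

Take the first $\lambda=\lambda^{(j)}$ with $b(\lambda)\ge80m+1250$. By the growth assumption, both $j$ and the size $n$ of $\lambda$ are $O(m^{1/\alpha})$. Since $n\ge b(\lambda)\ge20(3d+m)$, Lemma~\ref{lem:main} applies with $q=k=2d$. This gives a c-reduction from the permanent, and hence $\VNP$-hardness.

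If the growth is supported computationally, we find $\lambda$ in polynomial time and obtain $\sharpP$-hardness. For $Y$ over $\{-1,0,1\}$, the reduction makes $m^{O(1)}$ queries, each on an $n\times n$ matrix with $O(\log n)$-bit integer entries. As $n^\alpha=O(m)$, an $\exp(o(n^\alpha))$ time algorithm for $\Imm(\Lambda)$ would compute $\per(Y)$ in time $\exp(o(m))$. By Theorem~\ref{thm:known}(2), this contradicts $\sharpETH$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:param}]
Given a $q\times q$ matrix $X$ and a number $k$, take the first $\lambda=\lambda^{(j)}$ that has $b(\lambda)\ge40k+1250$ and size $n\ge20q^2$. Let $f(k)$ be the least integer with $g(f(k))\ge40k+1250$. Then $f$ is computable, and both $j$ and $n$ are $O(f(k)+q^2)$. Lemma~\ref{lem:main} applies because $q+m\le q^2$.

Polynomial-size circuits for $\Imm(\Lambda)$ thus give circuits of size $(f(k)+q)^{O(1)}$ for $\per_k$. If the growth is supported computationally, then $\lambda$ can be found within a time bound of the same form. A polynomial-time algorithm for $\Imm(\Lambda)$ then evaluates $\per_k$ on matrices over $\{0,1\}$ in time $(f(k)+q)^{O(1)}$. Theorem~\ref{thm:known}(3) gives both conclusions.
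\end{proof}

\begin{rem}\label{rem:proj}
The proof of Theorem~\ref{thm:poly} can do without interpolation. There we have $k=q$, and the covers contributing to $s^qt^q$ are exactly those that use no edge $u_i\to v_i$ or $v_i\to u_i$. Delete these edges, set $s=t=1$, and replace one diagonal entry of the block $I$ by $1/c$. Then $\imm_\lambda(G)=\per(Y)$, and every edge weight is a constant or an entry of $Y$. So $\VNP$-completeness holds under p-projections. For the shapes $(2,\ldots,2)$ and $(n,n)$, this was shown in~\cite{DWG}.
\end{rem}

\section{Conclusion and future work}

All hardness statements in the immanant dichotomy follow from the one identity~\eqref{eq:main}. It leaves open the questions raised in~\cite{Cur}, including the following two.

\paragraph{Modular immanants.}
The constant $c$ is a product of $\pm2^k$, a number of move sequences and a character degree. To use the reduction modulo an odd prime, one would have to control the last two factors.

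\paragraph{Removing weights.}
The gadget depends on one negative edge. It would be interesting to find an equally uniform reduction that uses only the entries $0$ and $1$.

\end{document}
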